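\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}_{p,\alpha}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Compactness by Analytic Continuation]
{Compactness of Operators on $A^p_\alpha(\mathbb{B}_n)$ by Analytic Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Mitkovski, Su\'arez and Wick
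that identifies the compact operators on $A^p_\alpha(\B_n)$, for $1<p<\infty$ and
$\alpha>-1$, with the members of the Toeplitz algebra whose Berezin transform tends to
zero at the boundary. The geometric decomposition of the ball used in earlier proofs is
replaced by the binomial series and Vitali's theorem.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Result}

Fix $\alpha>-1$ and $1<p<\infty$, and put $q:=\frac{p}{p-1}$ and $N:=n+1+\alpha$. On the
open unit ball $\B_n\subset\C^n$, with volume measure $dv$, consider the probability measure
$$
dv_\alpha(z):=c_\alpha(1-\abs{z}^2)^\alpha\,dv(z).
$$
The Bergman space $A^p_\alpha$ consists of the holomorphic functions in
$L^p_\alpha:=L^p(\B_n,v_\alpha)$. We write $\ip{f}{g}:=\int_{\B_n}f\overline{g}\,dv_\alpha$
and $z\overline{w}:=\sum_i z_i\overline{w_i}$. The reproducing kernel and the Bergman
projection are
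$$
K(z,w)=K_w(z):=\frac{1}{(1-z\overline{w})^{N}},\qquad P_\alpha f(z):=\ip{f}{K_z}.
$$
A function $a\in L^\infty$ gives a multiplication operator $M_a$ and a Toeplitz operator
$T_a:=P_\alpha M_a$ on $A^p_\alpha$. The Toeplitz algebra $\TT$ is the norm closure of the
finite sums of finite products of Toeplitz operators. Finally, a bounded operator $S$ on
$A^p_\alpha$ has the Berezin transform
$$
B(S)(z):=(1-\abs{z}^2)^{N}\ip{SK_z}{K_z}.
$$

Axler and Zheng \cite{AZ} discovered that, for a finite sum of finite products of Toeplitz
operators on $A^2_0$ of the disc, compactness can be read off from the boundary behavior of
$B(S)$. Versions in several variables are due to Engli\v{s} \cite{E} and Raimondo \cite{R}.
Su\'arez \cite{Sua} reached the whole Toeplitz algebra, for every $p$ and $\alpha=0$, and
Mitkovski, Su\'arez and Wick \cite{MSW} treated all $\alpha>-1$. Our purpose is to give a
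simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{MSW}}]
\label{Main}
For $1<p<\infty$, $\alpha>-1$ and a bounded operator $S$ on $A^p_\alpha$, the following two
conditions are equivalent:
\begin{itemize}
\item[(i)] $S$ is compact;
\item[(ii)] $S\in\TT$ and $B(S)(z)\to0$ as $\abs{z}\to1$.
\end{itemize}
\end{thm}

The original argument was shortened for $p=2$ by Mitkovski and Wick \cite{MW}, and for all
$p$ by Isralowitz, Mitkovski and Wick \cite{IMW}, who built on work of Xia and Zheng
\cite{XZ} in the Fock space. The proof in \cite{IMW}, written out for $\alpha=0$, is the
simplest earlier one that we know. Hagger \cite{H} gave another through band-dominated
operators. All of these proofs, as well as the recent one for the Siegel half-space in
\cite{LLS}, rest on a covering lemma: the domain can be cut into pieces of bounded hyperbolic
diameter whose $R$-neighborhoods have overlap bounded independently of $R$. The operator is
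then approximated by a sum of blocks, which are estimated one at a time.

We do not decompose the ball or the operator. Instead we multiply the integral kernel of $S$
by the complex power $m^t$ of the function
\begin{equation}
\label{Defm}
m(z,w):=\frac{(1-\abs{z}^2)^{\frac12}(1-\abs{w}^2)^{\frac12}}{1-z\overline{w}},
\end{equation}
and call the resulting operator $S_t$. The binomial series shows that $S_t$ is bounded for
$\re t>0$. If $B(S)$ vanishes at the boundary, a pointwise estimate shows that $S_t$ is small
near the boundary for large $t$, and analytic continuation carries this to every $t>0$. If
$S\in\TT$, we recover $S$ as a norm limit when $t\to0^+$. Apart from textbook facts about
$A^p_\alpha$, the proof is self-contained. It needs no covering lemma, Carleson measures,
maximal ideal space or limit operators.

The method has precedents in other subjects. Holomorphic families of multipliers such as
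$e^{-t\,\mathrm{dist}}$, and continuation from large $t$ to small $t$, are a standard way to
prove weak amenability of groups; see De Canni\`ere and Haagerup \cite{DH}, Valette \cite{V}
and Ozawa \cite{O}. Positive definite multipliers are used in coarse geometry to show that
ghost operators are compact under property~A \cite[Proposition 11.43]{Roe}. Multiplying
operator kernels by powers of the reproducing kernel also occurs in Berezin quantization
\cite{Ra}. What we believe to be new is the use of such a family to prove Theorem~\ref{Main}.
The formulas for the essential norm that are also obtained in \cite{MSW} are not needed, and
we do not reprove them.

The paper is arranged in four further sections. Section \ref{Prelim} lists the standard facts
and defines $S_t$. Section \ref{Approximation} bounds $S_t$ and treats small $t$, while
Section \ref{Berezin} treats large $t$. The two are combined in Section
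\ref{Characterization}. We write $X\lesssim Y$ when $X\leq CY$ for a constant $C$ that
depends only on $n$, $p$ and $\alpha$.

\section{Preliminaries}
\label{Prelim}

The facts in this paragraph and the next are in \cite[Chapters 1 and 2]{Zhu}. The operator
$P_\alpha$ is a bounded projection of $L^p_\alpha$ onto $A^p_\alpha$, the pairing
$\ip{\cdot}{\cdot}$ identifies the dual of $A^p_\alpha$ with $A^q_\alpha$, and the polynomials
are dense in both spaces. Also,
\begin{equation}
\label{KernelNorm}
\norm{K_w}_{A^p_\alpha}\lesssim(1-\abs{w}^2)^{-\frac Nq}
\quad\textnormal{and}\quad
\norm{K_z}_{A^q_\alpha}\lesssim(1-\abs{z}^2)^{-\frac Np}.
\end{equation}
In particular $\sup\abs{B(S)}\lesssim\norm{S}$, and the unit ball of $A^p_\alpha$ is uniformly
bounded on each compact subset of $\B_n$.

Write $\varphi_z$ for the involutive automorphism of $\B_n$ that exchanges $0$ and $z$. The
hyperbolic metric $\beta(z,w):=\tanh^{-1}\abs{\varphi_z(w)}$ is invariant under automorphisms,
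and, in the notation \eqref{Defm}, $1-\abs{\varphi_z(w)}^2=\abs{m(z,w)}^2$. Thus
\begin{equation}
\label{Cosh}
\abs{m}=\frac{1}{\cosh\beta}\leq1,
\end{equation}
and $\abs{m}$ is invariant too. Since $\re m>0$, we can define $\log m$ and $m^t$ by the
principal branch.

We need one integral estimate, a case of the Forelli--Rudin theorem.

\begin{lm}
\label{FR}
Let $\delta:=\frac{2(\alpha+1)}{pq}$. The following operator is bounded on $L^p_\alpha$:
$$
Qf(z):=\int_{\B_n}e^{\delta\beta(z,w)}\abs{K(z,w)}f(w)\,dv_\alpha(w).
$$
\end{lm}

\begin{proof}
By \cite[Theorem 2.10]{Zhu}, the operator
$$
f\mapsto\int_{\B_n}\frac{(1-\abs{z}^2)^a(1-\abs{w}^2)^b}{\abs{1-z\overline{w}}^{n+1+a+b}}
f(w)\,dv(w)
$$
is bounded on $L^p_\alpha$ when $-pa<\alpha+1<p(b+1)$. These inequalities hold for
$a=-\frac\delta2$ and $b=\alpha-\frac\delta2$. The kernel with respect to $v_\alpha$ is then
a constant multiple of $\abs{m}^{-\delta}\abs{K}$, and $e^\beta\leq2\abs{m}^{-1}$ by
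\eqref{Cosh}.
\end{proof}

\subsection{The Damped Operators}

Let $S$ be a bounded operator on $A^p_\alpha$. The map $w\mapsto K_w\in A^p_\alpha$ is
antiholomorphic, so
$$
K_S(z,w):=(SK_w)(z)=\ip{SK_w}{K_z}
$$
is a holomorphic function of $(z,\overline{w})$. Let $C_c$ be the space of continuous
functions with compact support in $\B_n$. For $t\in\C$ and $f\in C_c$ define
$$
S_tf(z):=\int_{\B_n}m(z,w)^t\,K_S(z,w)f(w)\,dv_\alpha(w).
$$
If $f,g\in C_c$, then $\ip{S_tf}{g}$ is an integral over a compact subset of
$\B_n\times\B_n$, and it is an entire function of $t$. Applying $S$ to the
$A^p_\alpha$-valued integral $P_\alpha f=\int f(w)K_w\,dv_\alpha(w)$ gives
$$
S_0=SP_\alpha .
$$
All norms of $S_t$, $SP_\alpha$ and $Q$ below are operator norms on $L^p_\alpha$.

\section{Approximation by Damped Operators}
\label{Approximation}

This section is devoted to the following theorem, which is the only property of the Toeplitz
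algebra needed to prove compactness.

\begin{thm}
\label{Small}
If $S\in\TT$, then $\norm{S_t-S_0}\to0$ as $t\to0^+$.
\end{thm}

We first bound $S_t$ for an arbitrary $S$. For this we use a classical inequality, which is
trivial when $p=2$.

\begin{lm}[Marcinkiewicz and Zygmund, \cite{MZ}]
\label{MZ}
If $T$ is a bounded operator on $L^p_\alpha$ and $\{f_\nu\}$ is a countable family in
$L^p_\alpha$, then
$$
\Big\|\Big(\sum_\nu\abs{Tf_\nu}^2\Big)^{\frac12}\Big\|_{L^p_\alpha}
\leq\norm{T}\,\Big\|\Big(\sum_\nu\abs{f_\nu}^2\Big)^{\frac12}\Big\|_{L^p_\alpha}.
$$
\end{lm}

\begin{proof}
By monotone convergence we may take the family to be finite. Independent standard complex
Gaussian variables $\xi_\nu$ satisfy
$\mathbb{E}\abs{\sum\xi_\nu x_\nu}^p=\gamma_p(\sum\abs{x_\nu}^2)^{p/2}$ for all $x_\nu\in\C$,
with a constant $\gamma_p>0$. Now take expectations in
$\norm{\sum\xi_\nu Tf_\nu}_{L^p_\alpha}^p\leq\norm{T}^p\norm{\sum\xi_\nu f_\nu}_{L^p_\alpha}^p$.
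\end{proof}

\begin{lm}
\label{Bounded}
Let $S$ be bounded on $A^p_\alpha$ and let $\sigma:=\re t>0$. Then $S_t$ extends to a bounded
operator on $L^p_\alpha$, and
$$
\norm{S_t}\leq C(t)\norm{SP_\alpha},\quad\textnormal{where}\quad
C(t):=\prod_{j=0}^\infty\frac{\abs{t+j}}{\sigma+j}.
$$
The function $C$ is locally bounded in the half-plane $\re t>0$, and $C(t)=1$ for real $t$.
\end{lm}

\begin{proof}
The last assertion is clear from $C(t)^2=\prod_j\big(1+(\im t)^2(\sigma+j)^{-2}\big)$.
Consider the binomial series, summed over multi-indices $\nu$,
\begin{equation}
\label{Binomial}
(1-z\overline{w})^{-t}=\sum_\nu c_\nu(t)\,z^\nu\overline{w}^\nu,\qquad
c_\nu(t):=\frac{1}{\nu!}\prod_{j=0}^{\abs{\nu}-1}(t+j).
\end{equation}
It converges absolutely and uniformly on compact subsets of $\B_n\times\B_n$. Every factor
of $C(t)$ is at least $1$, so $\abs{c_\nu(t)}\leq C(t)c_\nu(\sigma)$. Given $f,g\in C_c$, set
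\begin{align*}
f_\nu(w)&:=c_\nu(\sigma)^{\frac12}\,(1-\abs{w}^2)^{t/2}\,\overline{w}^\nu f(w),\\
g_\nu(z)&:=c_\nu(\sigma)^{\frac12}\,(1-\abs{z}^2)^{\overline{t}/2}\,\overline{z}^\nu g(z).
\end{align*}
Formula \eqref{Binomial}, with $z=w$ and exponent $\sigma$, shows that
$\sum\abs{f_\nu}^2=\abs{f}^2$ and $\sum\abs{g_\nu}^2=\abs{g}^2$. Inserting \eqref{Binomial}
into the definition of $S_t$ and integrating term by term gives
$$
\ip{S_tf}{g}=\sum_\nu\frac{c_\nu(t)}{c_\nu(\sigma)}\ip{SP_\alpha f_\nu}{g_\nu}.
$$
By the Cauchy--Schwarz inequality in $\nu$, followed by H\"older's inequality and Lemma
\ref{MZ},
$$
\abs{\ip{S_tf}{g}}
\leq C(t)\int_{\B_n}\Big(\sum_\nu\abs{SP_\alpha f_\nu}^2\Big)^{\frac12}\abs{g}\,dv_\alpha
\leq C(t)\norm{SP_\alpha}\norm{f}_{L^p_\alpha}\norm{g}_{L^q_\alpha}.
$$
Since $C_c$ is dense in $L^p_\alpha$ and in $L^q_\alpha$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Small}]
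By Lemma \ref{Bounded}, the linear maps $S\mapsto S_t-S_0$ have norm at most
$2\norm{P_\alpha}$ for all $t>0$. It is therefore enough to treat a product
$S=T_{a_1}\cdots T_{a_k}$ with $\norm{a_i}_{L^\infty}\leq1$. Writing $(SK_w)(z)$ as an
iterated integral, we get
$$
\abs{K_S(z,w)}\leq\int_{\B_n}\!\!\cdots\int_{\B_n}
\abs{K(z,u_1)K(u_1,u_2)\cdots K(u_k,w)}\,dv_\alpha(u_k)\cdots dv_\alpha(u_1).
$$
Since $\beta(z,w)\leq\beta(z,u_1)+\cdots+\beta(u_k,w)$, it follows that
$e^{\delta\beta}\abs{K_S}$ is at most the kernel of $Q^{k+1}$. On the other hand,
$|e^\zeta-1|\leq\abs{\zeta}$ when $\re\zeta\leq0$, so \eqref{Cosh} gives, for $t>0$,
$$
\abs{m^t-1}\leq t\abs{\log m}\leq t\Big(\beta+\frac\pi2\Big)\lesssim t\,e^{\delta\beta}.
$$
Hence $\abs{(S_t-S_0)f}\lesssim t\,Q^{k+1}\abs{f}$ for $f\in C_c$, and
$\norm{S_t-S_0}\lesssim t\norm{Q}^{k+1}$. This tends to $0$ by Lemma~\ref{FR}.
\end{proof}

\section{The Berezin Transform and Its Extension Off the Diagonal}
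\label{Berezin}

We turn to large $t$. The normal families argument below is a form of the known fact that
the vanishing of the Berezin transform spreads off the diagonal; compare \cite{E} and
\cite[Section~2]{IMW}. Let $\Omega_r:=\{z:r<\abs{z}<1\}$.

\begin{prop}
\label{Large}
Let $S$ be bounded on $A^p_\alpha$, with $B(S)(z)\to0$ as $\abs{z}\to1$. Then for every real
$t\geq2N+1$,
$$
\lim_{r\to1}\norm{M_{1_{\Omega_r}}S_t}=0.
$$
\end{prop}

\begin{proof}
We may assume $\norm{S}\leq1$. The function $b:=K_S/K$ is holomorphic in $(z,\overline{w})$,
and $b(z,z)=B(S)(z)$. By \eqref{KernelNorm},
\begin{equation}
\label{Growth}
\abs{b(z,w)}\lesssim
\left(\frac{2\abs{1-z\overline{w}}}{1-\abs{z}^2}\right)^{\frac Np}
\left(\frac{2\abs{1-z\overline{w}}}{1-\abs{w}^2}\right)^{\frac Nq}
\leq4^N\abs{m(z,w)}^{-2N},
\end{equation}
because both fractions are at least $1$, so that both exponents may be raised to $N$.

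Since $\abs{m}$ is invariant, the functions $b_a(z,w):=b(\varphi_a(z),\varphi_a(w))$ satisfy
$\abs{b_a}\lesssim\abs{m}^{-2N}$ for all $a\in\B_n$. They are holomorphic in
$(z,\overline{w})$, so they form a normal family. Let $h$ be a locally uniform limit of $b_a$
along a sequence with $\abs{a}\to1$. For fixed $z$ we have $\abs{\varphi_a(z)}\to1$, and so
$h(z,z)=\lim B(S)(\varphi_a(z))=0$. Differentiating this identity in $z$ and $\overline{z}$
at the origin shows that all Taylor coefficients of $h$ vanish. Thus $b_a\to0$ locally
uniformly as $\abs{a}\to1$.

Replacing $w$ by $\varphi_a(w)$, we see that
$$
\eta(a):=\sup_{w\in\B_n}\abs{m(a,w)}^{2N+1}\abs{b(a,w)}
=\sup_{w\in\B_n}(1-\abs{w}^2)^{N+\frac12}\abs{b_a(0,w)}.
$$
By \eqref{Growth}, the expression in the last supremum is
$\lesssim(1-\abs{w}^2)^{\frac12}$ for all $a$. It also tends to $0$ uniformly for $w$ in
compact sets. Hence $\eta(a)\to0$ as $\abs{a}\to1$. Finally, for $t\geq2N+1$ we have
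$\abs{m(z,w)^tK_S(z,w)}\leq\eta(z)\abs{K(z,w)}$, and therefore
$\norm{M_{1_{\Omega_r}}S_t}\leq\norm{Q}\sup_{\Omega_r}\eta\to0$.
\end{proof}

\section{Characterization of the Compact Operators on
\texorpdfstring{$A^p_\alpha$}{Weighted Bergman Spaces}}
\label{Characterization}

It remains to pass from large $t$ to small $t$. We use Vitali's theorem in this form: a
locally uniformly bounded sequence of holomorphic functions on a half-plane that tends to $0$
on a ray inside it tends to $0$ at every point.

\begin{proof}[Proof of Theorem \ref{Main}]
(ii) $\Rightarrow$ (i). Suppose that $S$ satisfies (ii) and is not compact. For $r<1$, the
operator $S-M_{1_{\Omega_r}}S$ is compact from $A^p_\alpha$ to $L^p_\alpha$, by Montel's
theorem. So the norms of the operators $M_{1_{\Omega_r}}S$ are bounded away from zero. Since
$S_0=SP_\alpha$ extends $S$, there is an $\epsilon>0$ such that
$\norm{M_{1_{\Omega_r}}S_0}>2\epsilon$ for all $r<1$. By density we can choose
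$f_j,g_j\in C_c$, of norm one in $L^p_\alpha$ and $L^q_\alpha$ respectively and with $g_j$
supported in $\Omega_{1-1/j}$, so that the entire functions
$$
F_j(t):=\ip{S_tf_j}{g_j}
$$
satisfy $\abs{F_j(0)}>2\epsilon$.

By Lemma \ref{Bounded}, the $F_j$ are locally uniformly bounded in $\re t>0$. By Proposition
\ref{Large}, $F_j(t)\to0$ for $t\geq2N+1$. Vitali's theorem now gives $F_j(t)\to0$ for every
$t>0$. But Theorem \ref{Small} provides a $t>0$ with $\norm{S_t-S_0}<\epsilon$, and for this
$t$ we have $\abs{F_j(t)}>\epsilon$ for all $j$. This is a contradiction.

\smallskip
(i) $\Rightarrow$ (ii). We use the usual reduction to rank one operators, as in \cite{MSW}.
The operators satisfying (ii) form a closed subspace, since $\sup\abs{B(S)}\lesssim\norm{S}$.
The space $A^p_\alpha$ is complemented in $L^p_\alpha$, so it has the approximation property,
and every compact operator on it is a norm limit of operators of finite rank. By duality and
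the density of polynomials, it suffices to verify (ii) for
$$
(f\otimes g)h:=\ip{h}{g}f,
$$
where $f$ and $g$ are polynomials. Its Berezin transform is
$(1-\abs{z}^2)^Nf(z)\overline{g(z)}$, which tends to $0$. Moreover
$f\otimes g=T_f(1\otimes1)T_{\overline{g}}$, so we need only show that the operator
$(1\otimes1)h=h(0)$ lies in $\TT$. For $0<r\leq\frac12$ let
$a_r:=1_{r\B_n}/v_\alpha(r\B_n)$. Then
$$
T_{a_r}h(z)-h(0)=\frac{1}{v_\alpha(r\B_n)}\int_{r\B_n}\big(K(z,w)h(w)-h(0)\big)\,dv_\alpha(w).
$$
Let $\norm{h}_{A^p_\alpha}\leq1$ and $\abs{w}\leq r$. We have $\abs{K(z,w)-1}\lesssim r$ for
all $z\in\B_n$, while $\abs{h(w)}\lesssim1$ and, by the Cauchy estimates,
$\abs{h(w)-h(0)}\lesssim r$. Hence $\norm{T_{a_r}-1\otimes1}\lesssim r$, and letting $r\to0$
gives $1\otimes1\in\TT$.
\end{proof}

\end{document}
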